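\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape\alph*)}}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defnintro}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\olO}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
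\newcommand{\eps}{\varepsilon}
\newcommand{\lsim}{\lesssim}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{Asymptotically local boundary conditions\\ and analytic $K$-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engel--Lyko showed that a boundary condition for an elliptic operator of arbitrary order defines a $K$-homology cycle if its domain has full Sobolev regularity and is invariant under smooth functions. For regular boundary conditions we replace invariance by a form estimate, and prove that this estimate is equivalent to pseudo-locality of the whole order-zero functional calculus. We obtain cycles from all elliptic normal boundary conditions, of any order. For first-order operators on compact Lipschitz domains we prove a converse: a regular boundary condition defines an absolute cycle only if it is local and self-adjoint. Lastly, we compute how the absolute class depends on a normal boundary condition, which lifts the Agranovich--Dynin formula to $K$-homology.
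\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An elliptic operator enters analytic $K$-homology through its bounded transform. The main property to be checked is pseudo-locality, meaning that the bounded transform commutes with continuous functions up to compact operators. In the presence of a boundary, this property depends on the boundary condition. Baum--Douglas--Taylor \cite{BDT89} established it for suitable boundary conditions for first-order operators on compact manifolds. Engel--Lyko \cite{EL26} recently extended their result to arbitrary order and to non-compact Lipschitz domains.

Let $D$ be an elliptic operator of order $d\geq1$ over a Lipschitz domain $\Omega$. A \emph{boundary condition} is a closed operator $D_e$ between the minimal and the maximal extension of $D$. Following \cite{EL26}, it is called \emph{semi-regular} if its domain lies in $H^d_\loc$ up to the boundary, \emph{regular} if the same is also true of $D_e^*$, and \emph{local} if its domain is invariant under $C_c^\infty(\olO)$. Put
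\[
F_e\coloneqq D_e(I+D_e^*D_e)^{-1/2}.
\]
For symmetric $D$, \cite[Theorem~1]{EL26} says that $F_e$ is a cycle for $K_*(\olO,\dO)$ if $D_e$ is local and semi-regular, and a cycle for $K_*(\olO)$ if $D_e$ is moreover self-adjoint.

For $d\geq2$, locality excludes many classical boundary conditions. It is enough that the functions preserving the domain generate $C_0(\olO)$ \cite[Section~6.2]{EL26}, but tangential derivatives in the boundary condition can force these functions to be constant on a boundary component. That component then has to be collapsed, and the class may be lost. This article improves the theorem of Engel--Lyko in three ways:
\begin{itemize}
\item We construct cycles over $\olO$ without any invariance of the domain.
\item We prove converses, which show that the new hypothesis is sharp.
\item We compute the dependence of the absolute class on the boundary condition.
\end{itemize}
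Our substitute for locality is the following.

\begin{defnintro}
A boundary condition $D_e$ is \emph{asymptotically local} if for all $f\in C_c^\infty(\olO)$ and $\eps>0$ there is $C$ such that
\begin{equation}\label{eq_AL}
\big|\langle fD_eu,v\rangle-\langle fu,D_e^*v\rangle\big|\leq\eps\big(\|D_eu\|\|v\|+\|u\|\|D_e^*v\|\big)+C\|u\|\|v\|
\end{equation}
for all $u\in\dom(D_e)$ and $v\in\dom(D_e^*)$.
\end{defnintro}

The main examples are the \emph{normal} boundary conditions of the classical theory. These are systems of (pseudo-)differential equations on the boundary in which the highest normal derivatives have surjective bundle maps as coefficients (Definition~\ref{def_normal}). Leaving gradings aside, our main result is this.

\begin{thmintro}[cf.~Theorem~\ref{thm_main}]\label{intro_main}
Let $\Omega$ be a Lipschitz domain in a Riemannian manifold, with no compactness or completeness assumed. Let $D$ be symmetric, of order $d$ and elliptic over $\olO$. Suppose that the boundary condition $D_e$ satisfies one of the following:
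\begin{itemize}
\item[\upshape(A)] $D_e$ is regular and asymptotically local.
\item[\upshape(B)] $\dO$ is smooth, and $D_e$ is semi-regular and normal.
\item[\upshape(C)] $D_e$ is local, and $\dom(D_e)\subseteq H^s_\loc(\Omega)$ for some $s>d-1$.
\end{itemize}
Then $F_e$ is a relative cycle for $K_*(\olO,\dO)$, whose class depends only on the principal symbol of $D$. If $D_e$ is also self-adjoint, then $F_e$ is an absolute cycle for $K_*(\olO)$.
\end{thmintro}

The theorem of Engel--Lyko is case (C) with $s=d$. Both (B) and (C) imply asymptotic locality, with $C$ polynomial in $1/\eps$. In (A) no rate is assumed, and this makes a converse possible. Write $\hat D_e=\left(\begin{smallmatrix}0&D_e^*\\D_e&0\end{smallmatrix}\right)$, and let $\cS$ be the space of $\varphi\in C^1(\R)$ for which $\varphi(x)$ and $x\varphi'(x)$ are bounded.

\begin{thmintro}\label{intro_converse}
Let $\Omega$ and $D$ be as in Theorem~\ref{intro_main}, and let $D_e$ be regular.
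\begin{enumerate}
\item $D_e$ is asymptotically local if and only if $\varphi(\hat D_e)$ is pseudo-local over $\olO$ for every $\varphi\in\cS$.
\item If $d=1$, then $F_e$ is a relative cycle if and only if $D_e$ is asymptotically local.
\item Let $d=1$, and assume that the sections with compact support in $\olO$ form cores for $D_e$ and $D_e^*$, as is the case for compact $\olO$. Then $F_e$ is a relative cycle if and only if $D_e$ is local. It is an absolute cycle if and only if $D_e$ is local and self-adjoint.
\end{enumerate}
\end{thmintro}

Part b) does not extend to $d=2$, see Example~\ref{ex_periodic}. Engel--Lyko observe that absolute classes depend on the boundary condition, and ask for a cycle over $\dO$ which represents the difference \cite[Section~7]{EL26}. We provide one for normal boundary conditions.

\begin{thmintro}[cf.~Theorem~\ref{thm_AD}]\label{intro_AD}
Let $\olO$ be compact with smooth boundary $\iota\colon\dO\to\olO$, and let $B$, $B'$ be elliptic normal boundary systems for an elliptic operator $D$. Then
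\[
[D_{B'}]-[D_B]=\iota_*[S]\in K_0(\olO).
\]
Up to compact operators and order reductions, $S$ is the operator sending $Bu$ to $B'u$ when $Du=0$. If $D_B$ and $D_{B'}$ are self-adjoint, there is an analogous formula in $K_1(\olO)$.
\end{thmintro}

In Example~\ref{ex_class} this formula exhibits an absolute class of infinite order which vanishes on the collapsed space of \cite{EL26}.

The proof of case (A) decomposes commutators into dyadic spectral blocks. Asymptotic locality controls the blocks near the diagonal. The other blocks decay geometrically for \emph{every} regular boundary condition. This is a quantitative form of the classical fact that Sobolev spaces of order below $\frac12$ do not detect boundary conditions \cite{LM72}. The first-order converse combines finite propagation speed with analytic continuation in time, an idea taken from the Reeh--Schlieder theorem \cite{RS61}. Throughout we use rescaled functions $\psi(tD)$ as in the work of Connes--Higson \cite{CH90}, and norms with a parameter as in that of Agranovich--Vishik \cite{AV64}.

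Besides \cite{EL26} and the thesis \cite{Lyk26} on which it builds, the closest earlier work is the following:
\begin{itemize}
\item Forsyth--Goffeng--Mesland--Rennie \cite{FGMR19} and Fries \cite{Fri25} construct relative cycles from operators with invariant domain; see also \cite[Appendix~A]{GM15}. Case (C) is a modest extension of these results and of \cite{BDT89}, and for symmetric $D_e$ it can be deduced from \cite[Theorem~1.1]{Fri25}. The main content of Theorem~\ref{intro_main} is in (A) and (B).
\item The introduction of \cite{Fri25} announces, without proof, that Shapiro--Lopatinski elliptic conditions on compact manifolds give absolute cycles. We prove this for normal conditions. Example~\ref{ex_nonnormal} shows that it fails for general pseudo-differential ones.
\item Forsyth--Mesland--Rennie \cite{FMR14} use explicit eigenfunctions to show that pseudo-locality fails for the periodic condition on an interval and for an APS-condition on the disc. Theorem~\ref{intro_converse}.c) is the general statement behind these examples.
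\item On the level of Fredholm indices, Theorem~\ref{intro_AD} is the formula of Agranovich--Dynin \cite{AD62}. We use the factorization that underlies it. The new step is the comparison with the bounded transforms.
\end{itemize}

\subsection*{Structure of this article}

Section~\ref{sec_prelim} collects Sobolev estimates. Section~\ref{sec_bc} discusses asymptotic locality and verifies it in the cases (B) and (C), and Section~\ref{sec_ex} gives examples. The commutator estimates are proved in Section~\ref{sec_calc}. The three theorems are deduced in Section~\ref{sec_K}, and Section~\ref{sec_q} lists what is left open.

\section{Preliminaries on Sobolev spaces and traces}\label{sec_prelim}

Throughout, $\Omega$ is an open subset of a Riemannian manifold $M$ which, in a chart around each point of $\dO=\olO\setminus\Omega$, is the region on one side of a Lipschitz graph. We take $M$ without boundary. The setting of \cite{EL26} reduces to this one by attaching a collar, our $\Omega$ being their $\Omega^\circ$. Bundles carry metrics and connections, and all bundles and differential operators are smooth on a neighborhood of $\olO$. Functions in $C_c^\infty(\olO)$ may be non-zero on $\dO$, whereas those in $C_{cc}^\infty(\Omega)$ have compact support in $\Omega$. Unmarked norms are $L^2$-norms or operator norms, and inner products are linear in the first variable.

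A section $u$ is in $H^s_\loc(\Omega)$ if $gu\in H^s(\Omega)$ for all $g\in C_c^\infty(\olO)$. We apply Sobolev norms only to sections supported in a fixed compact subset of $\olO$ or $\dO$. The constants in $\lsim$ may depend on this set and on fixed functions such as $g$, but never on the parameters $h,r,t\in(0,1]$. For such sections and $0\leq l<s$, the inclusion $H^s\to H^l$ is compact, and
\begin{equation}\label{eq_interp}
\|w\|_{H^l}\lsim\|w\|^{1-l/s}\|w\|_{H^s}^{l/s},
\end{equation}
see \cite[Section~1.4]{Gri85}. We put $\|w\|_{s,h}\coloneqq\|w\|+h^s\|w\|_{H^s}$, so that $\|w\|_{l,h}\lsim\|w\|_{s,h}$. Let $N_r$ be the set of points of $\Omega$ at distance less than $r$ from $\dO$.

\begin{lem}\label{lem_collar}
Let $K\subseteq\olO$ be compact.
\begin{enumerate}
\item If $w\in H^1$ is supported in $K$, then $\|\one_{N_r}w\|^2\lsim r\|w\|\|w\|_{H^1}$.
\item There are $\eta_r\in C_{cc}^\infty(\Omega)$ with $0\leq\eta_r\leq1$, $\eta_r=1$ on $K\setminus N_r$, and $|\nabla^l\eta_r|\lsim r^{-l}$ for each $l$.
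\end{enumerate}
\end{lem}

\begin{proof}
Ad a): Only small $r$ matter. By a partition of unity and bi-Lipschitz flattening we may work on a half-space $\{x_n>0\}$. There we integrate the inequality $\|w(\cdot,x_n)\|^2\leq2\|w\|\|\partial_nw\|$ over $0<x_n<Cr$.

Ad b): Cover $K$ by finitely many charts. In each, mollify the indicator function of $\Omega\setminus N_{r/2}$ at scale $cr$, with $c$ small. Combine the results using fixed non-negative cutoff functions whose sum is at most $1$, and equal to $1$ on $K$.
\end{proof}

If $\dO$ is smooth, let $\gamma_jw$ be the restriction to $\dO$ of the $j$th covariant derivative of $w$ along the inward normal geodesics. For a tuple $y=(y_0,\dots,y_{d-1})$ of sections over $\dO$ put
\[
|y|_h\coloneqq\sum_{j=0}^{d-1}h^{j+1/2}\|y_j\|_{d-j-1/2,h}.
\]

\begin{lem}\label{lem_trace}
Let $\dO$ be smooth.
\begin{enumerate}
\item For integers $0\leq k<m$ we have $h^{k+1/2}\|\gamma_kw\|_{m-k-1/2,h}\lsim\|w\|_{m,h}$.
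\item If $y$ is supported in a fixed compact set and $|y|_h<\infty$, then there is $z\in H^d$, supported in a fixed compact set, with $\gamma_jz=y_j$ for $j<d$ and $\|z\|_{d,h}\lsim|y|_h$.
\item If $C$ is a properly supported pseudo-differential operator on $\dO$ of order $l\geq0$, then $h^l\|Ca\|_{s,h}\lsim\|a\|_{s+l,h}$ for $s\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
On a half-space and for $h=1$, a) and b) are the trace theorem \cite[Chapter~1]{LM72}. Applying it to $x\mapsto w(hx)$ gives general $h$. A partition of unity in collar coordinates, constant in the normal direction near $\dO$, gives general $\Omega$. In c) the left-hand side is $\lsim h^l\|a\|_{H^l}+h^{s+l}\|a\|_{H^{s+l}}$, and \eqref{eq_interp} applies.
\end{proof}

\section{Boundary conditions}\label{sec_bc}

From now on $D$ is a differential operator of order $d\geq1$ whose principal symbol is invertible over $\olO$ away from the zero section. It need not be symmetric unless we say so. By interior elliptic regularity, every $g\in C_{cc}^\infty(\Omega)$ maps $\dom(D_{\max})$ into $H^d\cap\dom(D_{\min})$.

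We write $\|u\|_T^2=\|u\|^2+\|Tu\|^2$ for the graph norm of an operator $T$. If $g\in C_c^\infty(\olO)$ maps $\dom(D_e)$ into $H^s$, where $s>0$, then it does so boundedly by the closed graph theorem. Hence \eqref{eq_interp} gives
\begin{equation}\label{eq_scale}
\|gu\|_{H^l}\lsim t^{-l/s}\|u\|_{tD_e}\qquad(0\leq l\leq s).
\end{equation}

\subsection{Asymptotic locality}

Let $T$ be a closed, densely defined operator between two Hilbert spaces, and let $b$ act boundedly on both. For $u\in\dom(T)$ and $v\in\dom(T^*)$ define
\[
c_b(u,v)\coloneqq\langle bTu,v\rangle-\langle bu,T^*v\rangle,\qquad
\omega_b(t)\coloneqq\sup_{u,v\neq0}\frac{t\,|c_b(u,v)|}{\|u\|_{tT}\|v\|_{tT^*}}.
\]
We call the form $c_b$ \emph{compact} if it is represented by a compact operator with respect to the graph norms.

\begin{lem}\label{lem_modulus}
$D_e$ is asymptotically local if and only if, for $T=D_e$, we have $\omega_f(t)\to0$ as $t\to0$ for every $f\in C_c^\infty(\olO)$.
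\end{lem}

\begin{proof}
By Cauchy--Schwarz, \eqref{eq_AL} gives $\omega_f(t)\leq\eps+Ct$. Conversely, suppose $\omega_f\leq\eps/2$ on $(0,t_0]$. For unit vectors $u,v$ define $t$ by $t^{-1}=t_0^{-1}+\|Tu\|+\|T^*v\|$. Then $\|u\|_{tT}\|v\|_{tT^*}\leq2$, so $|c_f(u,v)|\leq\eps/t$. This is \eqref{eq_AL} with $C=\eps/t_0$.
\end{proof}

The operator $\hat D_e$ is a self-adjoint boundary condition for a symmetric elliptic operator, and it is regular if $D_e$ is. Its commutator form with $f$ takes the value
\begin{equation}\label{eq_double}
c_f(u,v)-\overline{c_{\bar f}(u',v')}
\end{equation}
on the pair $(u,v')$, $(u',v)$. Thus compactness of all $c_f$, and decay of all $\omega_f$ with or without a rate, hold for $D_e$ if and only if they hold for $\hat D_e$.

\subsection{Normal boundary conditions}

The following notion is classical, see \cite{LM72,Gru96}.

\begin{defn}\label{def_normal}
Let $\dO$ be smooth, and let $D$ act on sections of $E$. A \emph{normal system} $B=(B_0,\dots,B_{d-1})$ consists of operators
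\[
B_j=\sum_{k\leq j}B_{jk}\gamma_k.
\]
Here $B_{jk}$ is a properly supported pseudo-differential operator of order $j-k$ from $E|_{\dO}$ to a bundle $G_j$, and $B_{jj}$ is a surjective bundle map. The rank of $G_j$ may be zero, and may vary between components. A semi-regular boundary condition $D_e$ is \emph{normal} if, for some such $B$,
\[
\{u\in H^d_\loc(\Omega):Bu=0,\ \supp(u)\text{ compact}\}\subseteq\dom(D_e)\subseteq\{u\in H^d_\loc(\Omega):Bu=0\}.
\]
\end{defn}

Multiplication by a function destroys the equation $Bu=0$. The next lemma shows that a small correction restores it.

\begin{lem}\label{lem_normal}
Let $B$ be a normal system.
\begin{enumerate}
\item We have $|Bw|_h\lsim\|w\|_{d,h}$. Every $y$ with $|y|_h<\infty$ and support in a fixed compact set equals $Bz$ for some $z$ with support in a fixed compact set and $\|z\|_{d,h}\lsim|y|_h$.
\item For $f\in C_c^\infty(\olO)$ there is $g\in C_c^\infty(\olO)$ such that $|B(fu)-fBu|_h\lsim h\|gu\|_{d-1,h}$ for all $u\in H^d_\loc(\Omega)$.
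\end{enumerate}
In particular, if $Bu=0$, then there is $z$ with support in a fixed compact set such that
\begin{equation}\label{eq_correction}
B(fu-z)=0\quad\text{and}\quad\|z\|_{d,h}\lsim h\|gu\|_{d-1,h}.
\end{equation}
\end{lem}

\begin{proof}
Ad a): Consider lower triangular matrices whose $(j,k)$ entry is properly supported of order $j-k$. By Lemma~\ref{lem_trace}.c), each of them is bounded for $|\cdot|_h$ uniformly in $h$. Let $\beta$ be a diagonal matrix of right inverses of the $B_{jj}$. Then $(B_{jk})\beta=I+N$ with $N$ strictly lower triangular, so $\beta(I+N)^{-1}$ is a right inverse of $(B_{jk})$ of the same type. Now use Lemma~\ref{lem_trace}.a) and b).

Ad b): The commutator $[B_{jk},f]$ has order $j-k-1$, and $[B_{jj},f]=0$. By the Leibniz rule,
\[
B_j(fu)-fB_ju=\sum_{k<j}C_{jk}\gamma_ku,
\]
where $C_{jk}$ has order $j-k-1\geq0$ and compactly supported kernel. Choose $g=1$ on a sufficiently large compact set, including a neighborhood of $\supp(f)$. Lemma~\ref{lem_trace}.c) and a) give
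\[
h^{j+1/2}\|C_{jk}\gamma_ku\|_{d-j-1/2,h}\lsim h\cdot h^{k+1/2}\|\gamma_k(gu)\|_{(d-1)-k-1/2,h}\lsim h\|gu\|_{d-1,h},
\]
the last step being valid because $k\leq d-2$.
\end{proof}

\begin{prop}\label{prop_BC}
Suppose that $D_e$ satisfies {\upshape(B)} or {\upshape(C)}. There is $\delta>0$ such that for every $f\in C_c^\infty(\olO)$ the form $c_f$ is compact and $\omega_f(t)\lsim t^\delta$. In particular, $D_e$ is asymptotically local.
\end{prop}

\begin{proof}
Let $t=h^d$ and $u\in\dom(D_e)$. In case (B) take $z$ and $g$ from \eqref{eq_correction} and put $s=d$. In case (C) put $z=0$ and take $g=1$ near $\supp(f)$. In both cases $fu-z\in\dom(D_e)$, so
\[
c_f(u,v)=\langle Dz-[D,f]u,v\rangle-\langle z,D_e^*v\rangle.
\]
Since $[D,f]$ has order at most $d-1$, we obtain
\[
t|c_f(u,v)|\lsim h\|gu\|_{d-1,h}\|v\|_{tD_e^*}=\big(t^{1/d}\|gu\|+t\|gu\|_{H^{d-1}}\big)\|v\|_{tD_e^*}.
\]
The map $u\mapsto gu$ is compact from $\dom(D_e)$ to $H^{d-1}$, so the case $t=1$ shows that $c_f$ is compact. By \eqref{eq_scale} we may take $\delta=\min\{1/d,\,1-(d-1)/s\}$.
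\end{proof}

\section{Examples}\label{sec_ex}

The first three examples illustrate the three cases of Theorem~\ref{intro_main}. The fourth marks a limit of Theorem~\ref{intro_converse}. We write $\Delta$ for the non-negative Laplacian.

\begin{ex}[Tangential derivatives]\label{ex_torus}
Let $\olO=T^2\times[0,1]$, and let $D=\Delta$ act on $\C^2$-valued functions. With $\bar\partial=\partial_1+i\partial_2$, impose
\[
\partial_3u+2\diag(\bar\partial,-\bar\partial)u=0\ \text{ at }x_3=0,\qquad u=0\ \text{ at }x_3=1.
\]
This system is normal. It satisfies the Shapiro--Lopatinski condition because $-|\xi|\pm2(i\xi_1-\xi_2)\neq0$ for $\xi\neq0$. Hence its realization on $H^2$ satisfies (B). A function $f$ preserves the domain exactly if $\partial_3f\pm2\bar\partial f=0$ at $x_3=0$ for both signs. Such an $f$ is holomorphic, and thus constant, on $T^2\times\{0\}$. The space which \cite[Section~6.2]{EL26} attaches to this boundary condition is therefore the cone over $T^2$.
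\end{ex}

\begin{ex}[A Robin condition coupling distant points]
Let $\olO$ be compact with smooth boundary, and let $\phi$ be an isometric involution of $\dO$. The form $q(u,v)=\langle du,dv\rangle+\langle\phi^*\gamma_0u,\gamma_0v\rangle$ on $H^1$ defines the self-adjoint boundary condition $\gamma_1u=\phi^*\gamma_0u$ for $\Delta$. It is regular by regularity of the Neumann problem. From $c_f(u,v)=q(u,\bar fv)-q(fu,v)$ we get
\[
|c_f(u,v)|\lsim\|u\|_{H^1}\|v\|+\|u\|\|v\|_{H^1}+\|\gamma_0u\|\|\gamma_0v\|.
\]
Since $\|\gamma_0u\|^2\lsim\|u\|\|u\|_{H^1}$, \eqref{eq_scale} gives $\omega_f(t)\lsim t^{1/2}$. So (A) holds.
\end{ex}

\begin{ex}[Re-entrant corners]
The Dirichlet Laplacian on a bounded Lipschitz domain in $\R^n$ is local, and its domain lies in $H^{3/2}$ \cite{JK95}. It satisfies (C), although it is not semi-regular on a non-convex polygon \cite{Gri85}.
\end{ex}

\begin{ex}[Periodic Laplacian]\label{ex_periodic}
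The periodic Laplacian on $(0,1)$ is self-adjoint and regular. Since $F_e-I$ is compact, it defines an absolute cycle. However, it is not asymptotically local. Let $u_r,v_r$ be the periodizations of $u(x/r),v(x/r)$, where $u,v\in C_c^\infty(\R)$ satisfy $u(x)=x$ and $v(x)=1$ near $0$. For $f(x)=x$, integration by parts gives $c_f(u_r,v_r)=-r^{-1}+O(1)$. The right-hand side of \eqref{eq_AL} is $O(\eps r^{-1}+Cr)$.
\end{ex}

\section{The commutator calculus}\label{sec_calc}

We now translate estimates for the form $c_f$ into compactness of commutators, and back. We first do this for abstract self-adjoint operators and then bring in the geometry. Put $\chi(x)\coloneqq x(1+x^2)^{-1/2}$. Then $\chi\in\cS$ and $\chi(\hat D_e)=\left(\begin{smallmatrix}0&F_e^*\\F_e&0\end{smallmatrix}\right)$.

\subsection{The abstract framework}

Let $T=A$ be self-adjoint, let $b$ be bounded, and put $R_t=(tA+i)^{-1}$. Writing $x=(tA+i)R_tx$ and $y=(tA-i)R_t^*y$ gives
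\[
\langle[R_t,b]x,y\rangle=t\,c_b(R_tx,R_t^*y).
\]
The same holds with $R_t$ and $R_t^*$ interchanged. Both are unitary onto $\dom(A)$ with the norm $\|\cdot\|_{tA}$. Hence
\begin{equation}\label{eq_res}
\|[R_t,b]\|=\|[R_t^*,b]\|=\omega_b(t),
\end{equation}
and these commutators are compact if $c_b$ is. As $(x\pm i)^{-1}$ generate a dense subalgebra of $C_0(\R)$, we conclude the following.

\begin{lem}\label{lem_C0}
If $c_b$ is compact, then $[\psi(A),b]$ is compact for all $\psi\in C_0(\R)$. Moreover, $\omega_b(t)\to0$ if and only if $\|[\psi(tA),b]\|\to0$ for all $\psi$ in a dense subset of $C_0(\R)$. In that case the convergence is uniform on compact subsets of $C_0(\R)$.
\end{lem}

Given a rate, we can pass to $\chi$ by the integral formula used by Baaj--Julg \cite{BJ83}.

\begin{lem}\label{lem_rate}
If $c_b$ is compact and $\omega_b(t)\lsim t^\delta$ for some $\delta>0$, then $[\chi(tA),b]$ is compact and has norm $\lsim t^\delta$.
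\end{lem}

\begin{proof}
With $m=(1+\mu^2)^{1/2}$ we have the strongly convergent integral
\[
\chi(tA)=\frac1\pi\int_0^\infty\big(R_{t/m}+R_{t/m}^*\big)\frac{d\mu}{m}.
\]
The commutator of the integrand with $b$ is compact and has norm $\lsim t^\delta m^{-1-\delta}$.
\end{proof}

Without a rate the integral of the commutators need not converge in norm, and we use orthogonality instead. Let $P_0$ be the spectral projection of $|A|$ for $[0,2)$, and let $P_j$, $j\geq1$, be the one for $[2^j,2^{j+1})$.

\begin{prop}\label{prop_dyadic}
Suppose that $c_b$ is compact, and that $\|P_kbP_j\|\leq C2^{-\alpha|j-k|}$ for some $C,\alpha>0$ and all $j,k$. Then $\omega_b(t)\to0$ as $t\to0$ if and only if $[\varphi(A),b]$ is compact for every $\varphi\in\cS$.
\end{prop}

\begin{proof}
Suppose $\omega_b(t)\to0$, and let $X=[\varphi(A),b]$. For $m\in\mathbb Z$ put $X^{(m)}=\sum_jP_{j+m}XP_j$, where $P_k=0$ for $k<0$. The summands have mutually orthogonal initial spaces and mutually orthogonal ranges. Therefore
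\[
\|X^{(m)}\|=\sup_j\|P_{j+m}XP_j\|\leq2C\|\varphi\|_\infty2^{-\alpha|m|}.
\]
So $X=\sum_mX^{(m)}$ in norm. It suffices to show, for fixed $m$, that the blocks $P_{j+m}XP_j$ are compact and tend to zero as $j\to\infty$.

Each block is compact by Lemma~\ref{lem_C0}, since it depends only on the restriction of $\varphi$ to a bounded set. Choose $\theta\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ for $2^{-|m|}\leq|x|\leq2^{|m|+1}$, and put $\psi_j(x)=\theta(x)\varphi(2^jx)$. For $j>|m|$ we have
\[
P_{j+m}XP_j=P_{j+m}[\psi_j(2^{-j}A),b]P_j.
\]
Because $\varphi\in\cS$, the $\psi_j$ are bounded in $C^1$. They have a common compact support, so they form a precompact subset of $C_0(\R)$. By Lemma~\ref{lem_C0} the blocks tend to zero.

Now suppose $\omega_b(t)\not\to0$. By Lemma~\ref{lem_C0} there are $\psi\in C_c^\infty(\R)$, constant near $0$, and $t_n\to0$ such that the compact operators $X_n=[\psi(t_nA),b]$ satisfy $\|X_n\|>c>0$. They tend to zero strongly, since $\psi(t_nA)\to\psi(0)$ strongly. Choose unit vectors $y_n$ with $\|X_n^*y_n\|\geq c$, and let $x_n=X_n^*y_n/\|X_n^*y_n\|$. Then $\|X_nx_n\|\geq c$ and $x_n\to0$ weakly.

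Thus $X_mx_n\to0$ when either index tends to infinity with the other fixed. After passing to a subsequence, $\|X_mx_n\|\leq2^{-m-n}$ for $m\neq n$. We may also assume $t_{n+1}/t_n<a/a'$, where $\supp(\psi')\subseteq\{a\leq|x|\leq a'\}$ and $a>0$. Consider the locally finite sum
\[
\varphi(x)=\sum_{n\geq1}(-1)^n\big(\psi(t_nx)-\psi(0)\big).
\]
For each $x$, at most one $n$ satisfies $a\leq t_n|x|\leq a'$. The terms with $t_n|x|>a'$ alternate between $\pm\psi(0)$, and those with $t_n|x|<a$ vanish. Hence the partial sums are uniformly bounded, $\varphi\in\cS$, and $[\varphi(A),b]=\sum(-1)^nX_n$ strongly. It follows that $\|[\varphi(A),b]x_n\|\geq c-2^{-n}$, so this commutator is not compact.
\end{proof}

\subsection{The case of elliptic operators}

The standing assumptions of Proposition~\ref{prop_dyadic} require no locality of any kind.

\begin{prop}\label{prop_offdiag}
Let $A$ be a self-adjoint regular boundary condition for an operator of order $d$, and let $f\in C_c^\infty(\olO)$. Then $c_f$ is compact, and $\|P_kfP_j\|\lsim2^{-|j-k|/(4d)}$ uniformly in $j,k$.
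\end{prop}

\begin{proof}
Multiplication by $f$ or $\bar f$ is compact from $\dom(A)$ to $L^2$, so $c_f$ is compact. For the estimate we may assume $k>j$, by taking adjoints. Let $u$ be a unit vector in the range of $P_j$, and put
\[
w=fu,\qquad r=2^{-(j+k)/(2d)}.
\]
By \eqref{eq_scale} with $t=2^{-j}$ we have $\|w\|_{H^l}\lsim2^{jl/d}\leq r^{-l}$ for $0\leq l\leq d$. Take $\eta_r$ from Lemma~\ref{lem_collar} with $K=\supp(f)$. Then $\eta_rw$ lies in the minimal domain, and $\|\eta_rw\|_{H^d}\lsim r^{-d}$ by the Leibniz rule. Hence
\[
\|P_k\eta_rw\|\leq2^{-k}\|A\eta_rw\|\lsim2^{-k}r^{-d}=2^{-(k-j)/2}.
\]
By Lemma~\ref{lem_collar}.a), the remainder satisfies $\|(1-\eta_r)w\|^2\lsim r2^{j/d}=2^{-(k-j)/(2d)}$.
\end{proof}

The next lemma is contained in \cite[Section~5]{EL26}. We include a short proof.

\begin{lem}\label{lem_interior}
Let $D_e$ and $D'_e$ be arbitrary boundary conditions for operators with the same principal symbol, with bounded transforms $F_e$ and $F'_e$. For $f\in C_0(\Omega)$ the operators $[F_e,f]$, $(F'_e-F_e)f$ and $(I-F_e^*F_e)f$ are compact.
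\end{lem}

\begin{proof}
We may assume $f\in C_{cc}^\infty(\Omega)$. Let $A=\hat D_e\oplus\hat D'_e$ and $b(u,u')=(0,fu)$. Then $b$ preserves $\dom(A)$, and $[A,b]$ is a differential operator of order at most $d-1$ with compact support in $\Omega$. So $|c_b(u,v)|\lsim\|gu\|_{H^{d-1}}\|v\|$ for some $g\in C_{cc}^\infty(\Omega)$. By interior regularity and \eqref{eq_scale}, $c_b$ is compact and $\omega_b(t)\lsim t^{1/d}$. Lemma~\ref{lem_rate} shows that $F'_ef-fF_e$ is compact. Together with the special case $D'_e=D_e$, this proves the first two claims. The third holds because $I-F_e^*F_e=(I+D_e^*D_e)^{-1}$ is self-adjoint and maps into $\dom(D_e)$, on which $\bar f$ is compact.
\end{proof}

\subsection{First-order operators}

In first order, the single function $\chi$ detects asymptotic locality. We allow bundle endomorphisms in place of functions, since this will also detect self-adjointness.

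\begin{prop}\label{prop_first}
Let $A$ be a self-adjoint regular boundary condition for a first-order operator $D$, and suppose that $\chi(A)$ is pseudo-local over $\olO$. Let $b$ be a smooth bundle endomorphism with compact support in $\olO$ which commutes with the principal symbol of $D$. Suppose that $[\chi(A),b]$ is compact.
\begin{enumerate}
\item We have $\omega_b(t)\to0$ as $t\to0$.
\item If the compactly supported sections form a core for $A$, then $b\dom(A)\subseteq\dom(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
Note that $[D,b]$ is a bounded bundle endomorphism. Fix a real $g\in C_c^\infty(\olO)$ with $g=1$ on $\supp(b)$, and fix $\eps\in(0,1)$. Let $\Pi_t$ be multiplication by the indicator function of $\supp(g)\setminus N_{\eps t}$. We prove a) in three steps.

\emph{Step 1: Short times.} Let $\zeta=\eta_{\eps t}$ be as in Lemma~\ref{lem_collar} for $K=\supp(g)$. There is $\tau_0>0$, depending on $\eps$ but not on $t$, such that $\tau_0t\|[D,\zeta]\|\leq\frac14$. We use the standard exponential weight argument for finite propagation. For $\mu>0$ the functions $e^{\pm\mu\zeta}$ preserve $\dom(A)$, and $e^{-\mu\zeta}Ae^{\mu\zeta}=A+\mu[D,\zeta]$. For $u=\Pi_tu$ and $|\tau|\leq\tau_0$ it follows that
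\[
\|e^{\mu(1-\zeta)}e^{i\tau tA}u\|=\|e^{-\mu\zeta}e^{i\tau tA}e^{\mu\zeta}u\|\leq e^{\mu/4}\|u\|.
\]
Letting $\mu\to\infty$ shows that $e^{i\tau tA}u$ is supported in the compact set $\{\zeta\geq\frac12\}\subseteq\Omega$. Choose $\theta\in C_{cc}^\infty(\Omega)$ equal to $1$ near this set. Since $\theta b$ preserves $\dom(A)$, Duhamel's formula gives
\[
[e^{i\tau tA},b]u=[e^{i\tau tA},\theta b]u=it\int_0^\tau e^{i(\tau-\sigma)tA}[D,b]e^{i\sigma tA}u\,d\sigma.
\]
Therefore
\begin{equation}\label{eq_short}
\|[e^{i\tau tA},b]\Pi_t\|\leq\tau_0t\|[D,b]\|\qquad(|\tau|\leq\tau_0).
\end{equation}

\emph{Step 2: Analytic continuation.} Let $P_+=\one_{[0,\infty)}(A)$. It differs from $\frac12(I+\chi(A))$ by a self-adjoint operator mapping into $\dom(A)$, which is locally compact by regularity. So $[P_+,b]$ is compact. For $\operatorname{Im}z\geq0$ put
\[
G_t(z)=[P_+(e^{iztA}-I),b]\,\Pi_t.
\]
This function is bounded by $4\|b\|$, strongly continuous, and holomorphic in the open half-plane. For real $\tau$,
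\[
G_t(\tau)=P_+[e^{i\tau tA},b]\Pi_t+[P_+,b](e^{i\tau tA}-I)\Pi_t.
\]
As $t\to0$, both terms tend to zero in norm, uniformly for $|\tau|\leq\tau_0$. For the first term this is \eqref{eq_short}. For the second it holds because $[P_+,b]$ is compact and $e^{-i\tau tA}\to I$ strongly.

Fix $y>0$, and let $\vartheta>0$ be the harmonic measure of $[-\tau_0,\tau_0]$ at $iy$. The two-constants theorem, applied to matrix coefficients, yields
\[
\|G_t(iy)\|\leq(4\|b\|)^{1-\vartheta}\sup_{|\tau|\leq\tau_0}\|G_t(\tau)\|^\vartheta\longrightarrow0.
\]
Thus $\|[\psi(tA),b]\Pi_t\|\to0$ for $\psi(x)=e^{-y\max(x,0)}$. Replacing $A$ by $-A$ gives the same for $\psi(x)=e^{-y\max(-x,0)}$. By the Weierstrass theorem, these functions and the constants span a dense subspace of $C([-\infty,\infty])$. In particular, $[R_t,b]\Pi_t$ and $[R_t^*,b]\Pi_t$ tend to zero in norm.

\emph{Step 3: Removing the cutoffs.} By Lemma~\ref{lem_collar}.a) and \eqref{eq_scale},
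\[
\|R_tg\one_{N_{\eps t}}\|=\|\one_{N_{\eps t}}gR_t^*\|\leq C\eps^{1/2},
\]
with $C$ independent of $\eps$ and $t$. Since $g=\Pi_tg+g\one_{N_{\eps t}}$ and $b$ commutes with scalar functions, Step 2 gives $\limsup_{t\to0}\|[R_t,b]g\|\leq2C\|b\|\eps^{1/2}$. As $\eps$ was arbitrary, $[R_t,b]g\to0$, and likewise $[R_t^*,b]g\to0$.

So far we have not used that $g=1$ on $\supp(b)$. Since $\chi(A)$ is pseudo-local, the same argument with $g$ in place of $b$ gives $[R_t^*,g]g\to0$. Taking adjoints, $g[R_t,g]\to0$. Now $b=bg$ implies
\[
[R_t,b]=[R_t,b]g+bg[R_t,g]\longrightarrow0,
\]
and a) follows from \eqref{eq_res}.

Ad b): On $\dom(A)$ consider the graph-continuous form
\[
\beta(u,v)=\langle D(bu),v\rangle-\langle bu,Av\rangle=c_b(u,v)+\langle[D,b]u,v\rangle.
\]
It vanishes if $u$ or $v$ has compact support in $\Omega$, because then $bu$ or $v$ lies in the minimal domain. Fix $u,v\in\dom(A)$ supported in a compact set $K\subseteq\olO$. Put $u_r=(1-\eta_r)u$ and $v_r=(1-\eta_r)v$, which lie in $\dom(A)$. As $u\in H^1$, Lemma~\ref{lem_collar} gives $\|u_r\|=O(r^{1/2})$ and $\|Au_r\|=O(r^{-1/2})$. So $\|u_r\|_{rA}=O(r^{1/2})$, and the same holds for $v_r$. Hence
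\[
|\beta(u,v)|=|\beta(u_r,v_r)|=O(\omega_b(r)+r)\longrightarrow0.
\]
By the core assumption, $\beta=0$ on all of $\dom(A)$. This says that $bu\in\dom(A^*)=\dom(A)$ for every $u\in\dom(A)$.
\end{proof}

\section{\texorpdfstring{$K$}{K}-homology classes from asymptotically local boundary conditions}\label{sec_K}

We now prove the three theorems of the introduction in turn.

\subsection{The main theorem}

We use the conventions of \cite{HR00,EL26}, with $C_0(\olO)$ acting on $L^2(\Omega;E)$ by multiplication. A bounded operator $F$ is a \emph{relative cycle} over $(\olO,\dO)$ if $[F,f]$ is compact for $f\in C_0(\olO)$, and $(F^2-I)f$ and $(F-F^*)f$ are compact for $f\in C_0(\Omega)$. It is an \emph{absolute cycle} if the last two conditions hold for all $f\in C_0(\olO)$. For $p\geq0$, a $p$-multigraded cycle is moreover odd and commutes with the $p$ multigrading operators. The value $p=-1$ stands for the ungraded case.

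\begin{thm}\label{thm_main}
Let $\Omega$ be a Lipschitz domain, and let $E$ be a $p$-multigraded bundle, $p\geq-1$. Let $D$ be a symmetric operator on $E$ of order $d$ which is elliptic over $\olO$. Let $D_e$ be a boundary condition satisfying {\upshape(A)}, {\upshape(B)} or {\upshape(C)}. If $p\geq0$, assume that $D_e$ is odd and commutes with the multigrading operators. Then:
\begin{itemize}
\item[\upshape i)] $F_e$ is a $p$-multigraded relative cycle over $(\olO,\dO)$. Its class in $K_{-p}(\olO,\dO)$ depends only on the principal symbol of $D$.
\item[\upshape ii)] If $D_e$ is self-adjoint, then $F_e$ is a $p$-multigraded absolute cycle over $\olO$. Its class in $K_{-p}(\olO)$ lifts the class in {\upshape i)}, and is unchanged if $\chi$ is replaced by any odd continuous function with limit $1$ at $+\infty$.
\end{itemize}
\end{thm}

\begin{proof}
Let $A=\hat D_e$ and $f\in C_c^\infty(\olO)$, and recall \eqref{eq_double}. In case (A), $[\chi(A),f]$ is compact by Lemma~\ref{lem_modulus} and Propositions~\ref{prop_offdiag} and~\ref{prop_dyadic}. In cases (B) and (C) it is compact by Proposition~\ref{prop_BC} and Lemma~\ref{lem_rate}. Hence $F_e$ is pseudo-local over $\olO$. This part of the proof does not use that $D$ is symmetric.

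As $D$ is symmetric, $D_e^*$ is a boundary condition for $D$, and its bounded transform is $F_e^*$. By Lemma~\ref{lem_interior}, $(F_e-F_e^*)f$ and $(I-F_e^2)f$ are compact for $f\in C_0(\Omega)$. The grading properties pass from $D_e$ to $F_e$ by functional calculus. If $F'_e$ is a second such cycle with the same principal symbol, then Lemma~\ref{lem_interior} shows that the segment from $F_e$ to $F'_e$ consists of relative cycles. This proves i).

Now let $D_e$ be self-adjoint. In all three cases $\dom(D_e)\subseteq H^s_\loc(\Omega)$ for some $s>0$. Hence $\psi(D_e)f$ and $f\psi(D_e)$ are compact for $\psi\in C_0(\R)$ and $f\in C_0(\olO)$. Taking for $\psi$ the function $1-\chi^2$, and then the difference of two normalizing functions, proves ii).
\end{proof}

\subsection{Necessity of the hypotheses}

\begin{proof}[Proof of Theorem~\ref{intro_converse}]
Let $A=\hat D_e$. Part a) follows from Lemma~\ref{lem_modulus}, \eqref{eq_double}, and Propositions~\ref{prop_dyadic} and~\ref{prop_offdiag}. In b) and c), sufficiency is Theorem~\ref{thm_main}. If $F_e$ is a relative cycle, then $\chi(A)$ is pseudo-local. Proposition~\ref{prop_first} with $b=f$ shows that $D_e$ is asymptotically local, and local under the core assumption.

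It remains to deduce self-adjointness in c) when $F_e$ is an absolute cycle. For $f\in C_c^\infty(\olO)$ let $b=\left(\begin{smallmatrix}0&f\\f&0\end{smallmatrix}\right)$. This commutes with the principal symbol of $\left(\begin{smallmatrix}0&D\\D&0\end{smallmatrix}\right)$, and
\[
[\chi(A),b]=\diag(F_e^*f-fF_e,\;F_ef-fF_e^*)
\]
is compact. By Proposition~\ref{prop_first}.b), $f$ maps each of $\dom(D_e)$ and $\dom(D_e^*)$ into the other. So the two domains contain the same compactly supported sections. These form cores, whence $D_e=D_e^*$.
\end{proof}

\begin{ex}[Normality cannot be omitted]\label{ex_nonnormal}
Consider the Dirac operator on a compact spin manifold of dimension at least $2$ with smooth boundary. Let $\pi_\pm$ be the eigenprojections of Clifford multiplication by $i\nu$, with $\nu$ the unit normal. Let $\Theta\neq0$ be a smoothing operator from the range of $\pi_-$ to that of $\pi_+$, and impose $\pi_+\gamma_0u=\Theta\pi_-\gamma_0u$. The adjoint condition is $\pi_-\gamma_0v=\Theta^*\pi_+\gamma_0v$. Both are smoothing perturbations of the chiral conditions, so they satisfy the Shapiro--Lopatinski condition and are regular (compare \cite{BB12}). Since $\Theta$ does not commute with all functions, they are not local. By Theorem~\ref{intro_converse}.c), the bounded transform is not even a relative cycle.
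\end{ex}

\subsection{An Agranovich--Dynin formula}

Let $\olO$ be compact with smooth boundary. We no longer assume $D$ to be symmetric. A normal system $B$ is \emph{elliptic} if
\[
(D,B)\colon H^d(\Omega)\longrightarrow L^2(\Omega)\oplus\bigoplus_jH^{d-j-1/2}(\dO;G_j)
\]
is Fredholm, as is the case under the Shapiro--Lopatinski condition. Let $D_B$ be the restriction of $D$ to $\ker(B)\subseteq H^d$. The Fredholm property gives $\|u\|_{H^d}\lsim\|u\|_D$ on $\ker(B)$. So $D_B$ is a Fredholm boundary condition satisfying (B). Writing $t=h^d$ from now on, we also get
\begin{equation}\label{eq_apriori}
\|u\|_{d,h}\lsim\|u\|_{tD}\lsim\|u\|_{d,h}\qquad(u\in\ker B).
\end{equation}
The bounded transform $F_B$ is pseudo-local by the proof of Theorem~\ref{thm_main}. It is Fredholm and $I-F_B^*F_B$ is compact, so it is unitary modulo compact operators. Thus $\chi(\hat D_B)$ is a graded absolute cycle, whose class we denote by $[D_B]_0\in K_0(\olO)$. If $D_B$ is self-adjoint, we also have the ungraded class $[D_B]_1\in K_1(\olO)$ of $F_B$.

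To treat both degrees at once, let $Z$ be a point or $\R$, and let $\cK$ denote the compact operators. We use the Fredholm picture of $KK$-theory \cite[\S17]{Bla98}. Let $(Y_\lambda)_{\lambda\in Z}$ be a bounded norm-continuous family of operators between two unital representations of $C(X)$, where $X$ is a compact metrizable space. Suppose that it is invertible and commutes with $C(X)$ modulo $C_0(Z,\cK)$. Then its polar part in the quotient defines a class $[Y]\in KK(C(X),C_0(Z))$. This class is homotopy invariant, and additive under direct sums and composition. In particular, off-diagonal entries of triangular matrices can be discarded. For $Z$ a point the group is $K_0(X)$. For $Z=\R$ we identify it with $K_1(X)$ by the Bott isomorphism, which sends an ungraded cycle $F$ to $(F+i\lambda)(1+\lambda^2)^{-1/2}$.

Let $\Delta_j$ be the connection Laplacian of $G_j$, let $G=\bigoplus_jG_j$, and put
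\[
L_hu\coloneqq\big(h^{j+1/2}(I+h^2\Delta_j)^{(d-j-1/2)/2}B_ju\big)_j\in L^2(\dO;G).
\]
Then $\|L_hu\|$ and $|Bu|_h$ are equivalent uniformly in $h$. Objects belonging to a second system $B'$ carry a prime.

\begin{thm}\label{thm_AD}
Let $B$ and $B'$ be elliptic normal systems for $D$.
\begin{enumerate}
\item Let $\cQ$ be an inverse of $(D,L_1)$ modulo compact operators, and put $Sy=L'_1\cQ(0,y)$. Then $S$ defines a class in $K_0(\dO)$, and
\[
[D_{B'}]_0-[D_B]_0=\iota_*[S].
\]
\item Suppose that $D_B$ and $D_{B'}$ are self-adjoint. For real $|\lambda|\geq1$ and $h=|\lambda|^{-1/d}$, define $S_\lambda$ by $S_\lambda L_hu=L'_hu$ for all $u\in H^d$ with $(D+i\lambda)u=0$. Extend $\lambda\mapsto S_\lambda$ affinely to $[-1,1]$. This family defines a class in $K_1(\dO)$, and
\[
[D_{B'}]_1-[D_B]_1=\iota_*[S].
\]
\end{enumerate}
\end{thm}

The proof compares the two domains inside $H^d$. Let $\cH_h$ be $H^d(\Omega;E)$ with the inner product $\sum_{l\leq d}h^{2l}\langle\nabla^lu,\nabla^lv\rangle$, whose norm is uniformly equivalent to $\|\cdot\|_{d,h}$. Consider families $(Y_h)_{h\in(0,1]}$ of operators between direct sums of $\cH_h$ and $L^2$-spaces over $\Omega$ or $\dO$. Call such a family \emph{admissible} if it is norm-continuous and uniformly bounded, and if for every smooth $f$ the commutator $[Y_h,f]$ is compact and tends to zero in norm as $h\to0$. For example, $tD\colon\cH_h\to L^2$ is admissible.

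Products and uniformly bounded inverses of admissible families are admissible. So are adjoints, because by the Leibniz rule the adjoint of $f$ on $\cH_h$ differs from $\bar f$ by a compact operator of norm $O(h)$.

\begin{lem}\label{lem_Xi}
Put $V_h=(I+t^2D_B^*D_B)^{-1/2}$ and $L_h^+=L_h^*(L_hL_h^*)^{-1}$. Then $L_h$, the operator
\[
\Xi_h=(V_h,L_h^+)\colon L^2(\Omega;E)\oplus L^2(\dO;G)\longrightarrow\cH_h,
\]
and its inverse $\Xi_h^{-1}$ are admissible.
\end{lem}

\begin{proof}
Let $J=I+h^2\Delta_j$. Lemma~\ref{lem_trace}.c) gives $\|J^p[J,f]J^{-p-1/2}\|\lsim h$ for each $p\geq0$. The formula
\[
[J^{1/4},f]=\frac{\sin(\pi/4)}{\pi}\int_0^\infty\mu^{1/4}(J+\mu)^{-1}[J,f](J+\mu)^{-1}\,d\mu
\]
then gives $\|J^p[J^{1/4},f]J^{-p}\|\lsim h$. Since $J^{-1/4}$ is compact, the Leibniz rule shows that $[J^{n/4},f]J^{-n/4}$ is compact and $O(h)$ for each positive integer $n$. Together with Lemma~\ref{lem_normal}, this proves that $L_h$ is admissible. By Lemma~\ref{lem_normal}.a), $(L_hL_h^*)^{-1}$ exists and is uniformly bounded. So $L_h^+$ is admissible. It maps onto $\ker(B)^\perp$ and is uniformly bounded below.

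The operator $V_h$ is unitary from $L^2$ onto $\ker(B)$ with the norm $\|\cdot\|_{tD}$, and it is norm-continuous as a map into $\dom(D_B)$ by functional calculus. By \eqref{eq_apriori}, $\Xi_h$ and $\Xi_h^{-1}$ are therefore uniformly bounded.

It remains to estimate $[f,V_h]$ as a map into $\cH_h$. For $u=V_hx$ take $z$ from \eqref{eq_correction}, with $g=1$. Then $[f,V_h]x-z\in\ker(B)$, and $tD[f,V_h]x=[f,tDV_h]x+t[D,f]u$. Thus \eqref{eq_apriori} gives
\[
\|[f,V_h]x\|_{d,h}\lsim h\|V_hx\|_{d-1,h}+\|[f,V_h]x\|+\|[f,tDV_h]x\|.
\]
Each term on the right has the form $\|X_hx\|$ with $X_h$ compact and $\|X_h\|\to0$. For the first this follows from the compactness of $H^d\to H^{d-1}$. For the others, note that $V_h$ and $tDV_h$ are matrix entries of $(I+t^2\hat D_B^2)^{-1/2}$ and $\chi(t\hat D_B)$, and apply Proposition~\ref{prop_BC} and Lemmas~\ref{lem_C0} and~\ref{lem_rate}. Hence $V_h$ is admissible.
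\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_AD}]
Let $Z=\{0\}$ in a) and $Z=\R$ in b). For $\lambda\in Z$ put $t=h^d=1/\max\{1,|\lambda|\}$ and $\cD_\lambda=(t(D+i\lambda),L_h)$. By Lemma~\ref{lem_Xi}, the families
\[
W\coloneqq\cD_\lambda\Xi_h=\begin{pmatrix}Y_\lambda&*\\0&I\end{pmatrix},\qquad Y_\lambda\coloneqq t(D_B+i\lambda)V_h,
\]
commute with $C(\olO)$ modulo $C_0(Z,\cK)$.

In a) we have $Y=F_B$, so $[W]=[D_B]_0$. In b), $Y_\lambda$ and $(F_B+i\lambda)(1+\lambda^2)^{-1/2}$ are obtained by applying the functions
\[
\frac{x+i\lambda}{(x^2+\max\{1,\lambda^2\})^{1/2}}\quad\text{and}\quad\frac{\chi(x)+i\lambda}{(1+\lambda^2)^{1/2}}
\]
to $D_B$. At each $(x,\lambda)$ their values lie in a common closed quadrant, and their moduli tend to $1$ at infinity in $\R^2$. Since $D_B$ has compact resolvent, the segment between the two families is invertible modulo $C_0(\R,\cK)$. So $[W]=[D_B]_1$. The same statements hold for $W'$.

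Next, $U_h\coloneqq(\Xi'_h)^{-1}\Xi_h$ is admissible with admissible inverse. The polar parts of $U_{\sigma h(\lambda)}$, for $(\sigma,\lambda)\in(0,1]\times Z$, are thus unitaries whose commutators with $C(\olO)$ lie in $C_0((0,1]\times Z,\cK)$. They define a class in $KK(C(\olO),C_0((0,1]\times Z))$. This group is zero because cones are contractible. Evaluating at $\sigma=1$ gives $[U]=0$.

In b), $Y_\lambda$ is unitary for $|\lambda|\geq1$. For these $\lambda$ the operator $\cD_\lambda$ therefore has a uniformly bounded inverse $\cQ_\lambda$. On $[-1,1]$ the family $\cD_\lambda$ is constant modulo compact operators, so the affine extension of $\cQ_\lambda$ inverts it modulo compact operators. With this choice, $S_\lambda y=L'_h\cQ_\lambda(0,y)$ in b) as well.

In both cases, $W^-\coloneqq\Xi^{-1}\cQ$ is an inverse of $W$ modulo $C_0(Z,\cK)$. Since $\cD$ and $\cD'$ have the same first component,
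\[
W'UW^-=\cD'\cQ\equiv\begin{pmatrix}I&0\\ *&S\end{pmatrix}\pmod{C_0(Z,\cK)}.
\]
Hence $S$ is invertible and commutes with functions modulo $C_0(Z,\cK)$. The algebra $C(\olO)$ acts on its source and target through $C(\dO)$. Taking classes gives $[W']+[U]-[W]=\iota_*[S]$, which is the claim.
\end{proof}

\begin{ex}[A class of infinite order and index zero]\label{ex_class}
Let $B'$ be the system of Example~\ref{ex_torus}, and let $B$ be the Dirichlet condition. Then $[D_B]_0=0$, since $F_B-I$ is compact. Separation of variables shows that, modulo compact operators, $S$ is the identity over $T^2\times\{1\}$ and the Fourier multiplier
\[
(1+|\xi|^2)^{-1/2}\diag\big(-|\xi|+2(i\xi_1-\xi_2),\;-|\xi|-2(i\xi_1-\xi_2)\big)
\]
over $T^2\times\{0\}$. Scaling the terms $-|\xi|$ to zero is a homotopy through elliptic symbols. Hence
\[
[D_{B'}]_0=2[\bar\partial]\in K_0(T^2)\cong K_0(\olO).
\]
By Riemann--Roch, $[\bar\partial]$ has index zero and pairs non-trivially with a line bundle of degree one. So $[D_{B'}]_0$ has infinite order. Its image on the cone over $T^2$ is determined by the index, and therefore vanishes. Thus this class cannot be seen using only functions that preserve the domain.
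\end{ex}

\section{Further questions}\label{sec_q}

The following points are not settled by our arguments.
\begin{enumerate}
\item Can ``regular'' be weakened to ``semi-regular'' in (A) when $\olO$ is compact? Proposition~\ref{prop_offdiag} uses Sobolev regularity of both $D_e$ and $D_e^*$.
\item For $d\geq2$, which regular boundary conditions make the single operator $F_e$ pseudo-local? By Example~\ref{ex_periodic}, they can form a larger class than the one characterized in Theorem~\ref{intro_converse}.a).
\item Does Theorem~\ref{thm_AD} extend to non-compact boundaries, or to all regular asymptotically local boundary conditions? The latter would require a replacement for the bundle $G$.
\end{enumerate}

\end{document}
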